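# Integrability and chaos in quasi-Lagrangian Newton systems of arbitrary dimension

Claude

*Autonomous unpublished manuscript*

*AMS Subject Classification:* 37J35, 70H06, 70H20, 37B40

**Abstract.** A planar Newton system $\ddot q=M(q)$ with two integrals quadratic in velocities is integrable. The known extensions of this theorem to $\mathbf R^n$ require integrals of cofactor type. Here that requirement is replaced by a weaker condition on the eigenvectors of the two kinetic matrices, which is void for $n=2$. Under this condition two integrals generate $n$ integrals, and the fundamental equations for the force are solved explicitly. An algebraic test then decides between two alternatives. Either every force admitted by the two matrices is integrable by quadratures, or some admitted force has positive topological entropy on an open family of invariant tori. The first alternative includes systems with no nonsingular cofactor integral. The second shows that $n$ independent, simultaneously diagonal quadratic integrals do not imply integrability. In dimension three it occurs for exactly one coordinate web, up to projective transformations.

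## I. Introduction

We consider Newton systems $\ddot q=M(q)$, $q\in\mathbf R^n$, with a smooth force that need not be potential. A function

$$E=\dot q^tA(q)\dot q+W(q),\qquad A=A^t,$$

is an integral of motion exactly when

$$\frac{\partial A_{jk}}{\partial q_i}+\frac{\partial A_{ki}}{\partial q_j}+\frac{\partial A_{ij}}{\partial q_k}=0,\qquad 2AM=-\nabla W. \tag{1.1}$$

Matrices satisfying the first condition are called *cyclic*. Their entries are polynomials of degree at most two. If $\det A\neq0$, then $E$ determines the force, and the system is called *quasi-Lagrangian*.

Rauch-Wojciechowski, Marciniak and Lundmark [1] proved that for $n=2$ a second quadratic integral makes such a system completely integrable. Lundmark [2] extended this to all $n$ for pairs of integrals of *cofactor type*, meaning that

$$A=(\det G)\,G^{-1},\qquad G=\alpha qq^t+\beta q^t+q\beta^t+\gamma, \tag{1.2}$$

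with constant $\alpha$, $\beta$ and $\gamma=\gamma^t$. Two such integrals generate $n$ integrals. Separation of variables for these systems was established in [3, 4, 5]. The theory has been extended to Riemannian manifolds [6] and to driven systems [7, 8], and [9] is a recent review.

All this work rests on (1.2). A cofactor integral turns the system, after a change of time, into a natural Hamiltonian system on a space of constant curvature [5, 10]. For $n=2$ every cyclic matrix is of cofactor type, but for $n\ge3$ most are not. The characterizations of Stäckel systems in [11, 12, 13], and their recent non-diagonal extension [14], likewise assume a metric and integrals in involution.

Without a Hamiltonian structure a new phenomenon appears.

**Example 1.1.** Put $u_1=q_2/q_1$, $u_2=(q_2-q_3)/(q_1-1)$, $u_3=q_3$. Where $q_1(q_1-1)(q_2-q_1q_3)\ne0$, the equations

$$\begin{aligned}
q_1\ddot q_2-q_2\ddot q_1&=-\frac{U_1'(u_1)}{2q_1^2},\\
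(q_1-1)(\ddot q_2-\ddot q_3)-(q_2-q_3)\ddot q_1&=-\frac{U_2'(u_2)}{2(q_1-1)^2},\\
\ddot q_3&=-\tfrac12U_3'(u_3)
\end{aligned} \tag{1.3}$$

define a Newton system. For arbitrary functions $U_i$ it has three independent integrals

$$\begin{aligned}
E_1&=(q_1\dot q_2-q_2\dot q_1)^2+U_1,\\
E_2&=\big((q_1-1)(\dot q_2-\dot q_3)-(q_2-q_3)\dot q_1\big)^2+U_2,\\
E_3&=\dot q_3^2+U_3.
\end{aligned}$$

All three are diagonal in the coordinates $u$, and the kinetic part of their sum is positive definite. Nevertheless, we shall prove that the motion is chaotic for suitable polynomials $U_i$.

Our main result, Theorem 2.2, shows that for a large class of pairs of integrals, in any dimension, the configuration in this example is the only obstruction to integrability. The theorem assumes no metric, Poisson structure or cofactor form. Its three statements are proved in Sections III, IV and V.

## II. General properties of conjugate pairs

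Let $A,B$ be cyclic matrices. We work on a domain $\Omega$ where $\det A\ne0$ and $A^{-1}B$ has $n$ distinct real eigenvalues. A force is *admissible* if $AM$ and $BM$ are gradients. These conditions are the $n$-dimensional form of the fundamental equation of [1].

Choose analytic eigenvector fields $e_1,\dots,e_n$ of $A^{-1}B$ and write

$$(e_i\cdot\nabla)e_j=\sum_k\Gamma^k_{ij}e_k .$$

Repeated indices are never summed implicitly. Both quadratic forms are diagonal in this frame, and their diagonal entries satisfy

$$A_jB_k-A_kB_j\neq0\qquad(j\ne k). \tag{2.1}$$

**Definition 2.1.** The pair $(A,B)$ is *conjugate* if $\Gamma^k_{ij}=0$ whenever $i,j,k$ are distinct. Three distinct indices form a *skew triple* if, for each of their orderings $(i,j,k)$,

$$\Gamma^i_{jj}\equiv0\qquad\text{and}\qquad\Gamma^i_{ik}\not\equiv\Gamma^j_{jk}.$$

Neither notion depends on the scaling of the $e_i$. Both can be tested algebraically from $A$, $B$ and their first derivatives.

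For a conjugate pair, $[e_i,e_j]$ lies in the span of $e_i$ and $e_j$. By the Frobenius theorem there are local coordinates $u_1,\dots,u_n$ such that, after rescaling, $e_i=\partial_iq$, where $\partial_i=\partial/\partial u_i$. These coordinates form a conjugate net in the sense of Darboux. We take $\Omega$ to be a coordinate box. All functions built from the pair are analytic, so a product of them vanishes identically only if one factor does.

**Theorem 2.2 (criterion of integrability).** *Let $(A,B)$ be a conjugate pair.*

1. *Every admissible system has $n$ functionally independent quadratic integrals. The admissible forces are given by formula (3.4) below, which contains $n$ arbitrary functions of one variable.*
2. *If there is no skew triple, every admissible system is integrable by quadratures. It also has zero topological entropy on every compact invariant subset of $\Omega\times\mathbf R^n$.*
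3. *If there is a skew triple, then on a subdomain of $\Omega$ there is an analytic admissible force for which an open subset of phase space is filled by invariant $n$-tori, each carrying a flow of positive topological entropy.*

The next proposition describes the scope of the hypothesis. Statements 1 and 2 show that the theorem covers cofactor pairs with simple eigenvalues and orthogonally separable potentials. Statement 3 shows that, in the absence of linear integrals, it covers every system with a full set of simultaneously diagonal integrals.

**Proposition 2.3.**

1. *If $A$ and $B$ are nonsingular and of cofactor type, the pair is conjugate and has no skew triple.*
2. *The same holds if only $A$ is of cofactor type and the $e_i$ are tangent to the lines of a coordinate system.*
3. *Suppose that a Newton system has $n$ quadratic integrals whose matrices are pointwise linearly independent and diagonal in a common frame. If it has no integral linear in velocities, even locally, then near each point a generic pair of linear combinations of these matrices is conjugate.*

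**Proof:** Let $\nu=\frac12d\log|\det G|$. Differentiating (1.2) in the direction of a vector $X$ gives

$$(D_XA)(Y,Z)=2\nu(X)A(Y,Z)-\nu(Y)A(X,Z)-\nu(Z)A(X,Y).$$

Apply $e_i$ to the identities $A(e_j,e_k)=0$ and $A(e_i,e_k)=0$, with $i,j,k$ distinct. This yields

$$\Gamma^k_{ij}A_k+\Gamma^j_{ik}A_j=0,\qquad \Gamma^k_{ii}A_k+\Gamma^i_{ik}A_i=\nu(e_k)A_i. \tag{2.2}$$

In case 1 the first relation also holds for $B$, and (2.1) gives $\Gamma^k_{ij}=0$. In case 2 we use the coordinate frame. Then $\Gamma^k_{ij}A_k$ is symmetric in $i,j$ and antisymmetric in $j,k$, so it vanishes. The second relation shows that

$$\Gamma^k_{ii}=\Gamma^k_{jj}=0\quad\Longrightarrow\quad\Gamma^i_{ik}=\nu(e_k)=\Gamma^j_{jk}, \tag{2.3}$$

which excludes skew triples.

In case 3 a generic pair has simple eigenvalues and the common frame is its eigenframe, so the frame may be taken analytic. Let $\theta_i$ be the dual coframe and $v_i=\theta_i(\dot q)$. Let $K$ be the column of the $n$ kinetic parts. Then $v_i^2=\chi_i(q)K$ for some independent rows $\chi_i$.

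Fix $i$ and write $e_j(\chi_i)=\sum_m\mu_{jm}\chi_m$. Since $K$ is conserved by the free motion $\ddot q=0$, differentiation along that motion gives

$$-2v_i\sum_{j,k}\Gamma^i_{jk}v_jv_k=\sum_{j,m}\mu_{jm}v_jv_m^2 .$$

Hence $\Gamma^i_{jk}+\Gamma^i_{kj}=0$ for distinct $i,j,k$, and $\mu_{jm}=0$ for $j,m\neq i$. The latter says that the direction of $\chi_i$ is constant along $\ker\theta_i$.

If this direction is not constant on $\Omega$, then on an open set $\theta_i$ is proportional to the differential of a ratio of two entries of $\chi_i$. If it is constant, rescale $e_i$ so that $\chi_i$ is constant. Then $v_i^2$ is the kinetic part of an integral, so $\theta_i(M)\theta_i$ is closed by (1.1). Moreover $\theta_i(M)\not\equiv0$, since otherwise $v_i$ would be a linear integral.

In both cases $\theta_i\wedge d\theta_i=0$ on an open set, and hence everywhere. Thus $\Gamma^i_{jk}=\Gamma^i_{kj}$ for distinct indices, and both vanish. **QED**

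## III. Solution of the fundamental equations

From now on the pair is conjugate and $\partial_i\partial_jq=\sum_k\Gamma^k_{ij}\partial_kq$. For distinct indices, the symmetry of the third derivatives of $q(u)$ gives

$$\partial_k\Gamma^i_{ij}=\Gamma^i_{ij}\Gamma^j_{jk}+\Gamma^i_{ik}\Gamma^k_{kj}-\Gamma^i_{ij}\Gamma^i_{ik}, \tag{3.1}$$

$$\partial_k\Gamma^i_{jj}=\Gamma^i_{jj}(\Gamma^j_{jk}-\Gamma^i_{ik})-\Gamma^i_{kk}\Gamma^k_{jj}, \tag{3.2}$$

$$\partial_k\Gamma^j_{jj}-\partial_j\Gamma^j_{jk}=\Gamma^j_{jk}\Gamma^k_{kj}-\Gamma^j_{kk}\Gamma^k_{jj}. \tag{3.3}$$

The first is Darboux's equation, the $e_i$-component of $\partial_k(\partial_i\partial_jq)=\partial_i(\partial_j\partial_kq)$. The others are the $e_i$- and $e_j$-components of $\partial_k(\partial_j^2q)=\partial_j(\partial_j\partial_kq)$.

The following theorem contains statement 1 of Theorem 2.2. The compatibility argument at the start of its proof is modelled on Eisenhart's treatment of the metric case [11].

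**Theorem 3.1 (two integrals give $n$).** *There are analytic functions $h_i(u)>0$ and a nonsingular matrix $\Phi$, whose $i$-th row $\phi_i$ depends only on $u_i$, with the following properties. Define $b_{ij}$ by $\phi_i'=\sum_jb_{ij}\phi_j$, and put $p_i=\dot u_i/h_i$. The admissible forces $M=\sum_iM^i\partial_iq$ are exactly those of the form*

$$M^i=\tfrac12h_i^2\Big(\sum_jb_{ij}U_j(u_j)-U_i'(u_i)\Big). \tag{3.4}$$

*Each of them has a column $\mathbf E$ of $n$ independent integrals, defined by*

$$\phi_i(u_i)\,\mathbf E=p_i^2+U_i(u_i),\qquad i=1,\dots,n. \tag{3.5}$$

**Proof:** For a diagonal form $X=\sum X_i\,du_i^2$, the cyclic conditions with three distinct indices hold because the pair is conjugate. The remaining ones read

$$\partial_iX_i=2\Gamma^i_{ii}X_i,\qquad \partial_jX_i=4\Gamma^i_{ij}X_i+2\Gamma^j_{ii}X_j\quad(j\ne i). \tag{3.6}$$

The difference $\partial_j\partial_kX_i-\partial_k\partial_jX_i$, computed from (3.6), is a linear form in $X_i,X_j,X_k$. If $i\neq j,k$, the coefficient of $X_i$ is $4(\partial_j\Gamma^i_{ik}-\partial_k\Gamma^i_{ij})$, which vanishes by (3.1). So in every case the form involves only $X_j$ and $X_k$. It vanishes on the solutions $A$ and $B$, and is therefore zero by (2.1). Thus (3.6) has $n$ pointwise independent solutions.

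The same argument applies to the force. By (3.6), the expression $\partial_j(X_kM^k)-\partial_k(X_jM^j)$ is a linear form in $X_j,X_k$. For admissible $M$ it vanishes on $A$ and $B$, and hence on every solution.

Now let $X_i$ denote the column formed by the $i$-th entries of the $n$ solutions, and let $\chi_i$ be the dual rows, so that $\chi_iX_m=\delta_{im}$. Differentiating this relation and using (3.6), we find

$$\partial_j\chi_i=-4\Gamma^i_{ij}\chi_i\quad(j\ne i),\qquad \partial_i\chi_i=-2\sum_m\Gamma^i_{mm}\chi_m. \tag{3.7}$$

The first equation shows that $\chi_i=h_i^2\phi_i(u_i)$ with $h_i>0$. Here $\phi_i$ is the restriction of $\chi_i$ to the $i$-th coordinate line through a base point.

We have shown that $M$ is admissible exactly when there is a column $\mathbf W$ with $\partial_i\mathbf W=-2M^iX_i$ for all $i$. In terms of $U_i=\phi_i\mathbf W$, this system is equivalent to

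$$\partial_jU_i=0\quad(j\ne i),\qquad \partial_iU_i=\sum_jb_{ij}U_j-2M^i/h_i^2,$$

which is (3.4). The integrals $\mathbf E=\sum X_i\dot u_i^2+\mathbf W$ satisfy (3.5), and they are independent wherever all $p_i\ne0$. **QED**

We remain free to reparametrize each $u_i$, and to multiply $h_i$ by a positive function of $u_i$, rescaling $\phi_i$ accordingly.

**Remark 3.2.** These data are computable. The diagonal cyclic matrices are found by linear algebra in the finite-dimensional space of cyclic matrices. If the direction of $\chi_i$ varies, a ratio of two of its entries serves as $u_i$ near a generic point. If it does not, (3.7) gives $\Gamma^i_{jk}=0$ for all $j,k\neq i$. The level sets of $u_i$ are then the hyperplanes spanned by the $e_j$, $j\ne i$.

Fix a level $\mathbf E=\kappa$ and put $P_i=\phi_i\kappa-U_i$. By (3.5), $p_i^2=P_i(u_i)$ and

$$\dot u_i=h_ip_i,\qquad \dot p_i=\tfrac12h_iP_i'(u_i),$$

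where the last equation extends to $p_i=0$ by continuity. Hence $u_i=u_i(s_i)$ solves the one-dimensional equation $d^2u_i/ds_i^2=\frac12P_i'(u_i)$ in its own time $s_i$. These equations are solvable by quadratures. What remains is the *clock system*

$$\dot s_i=h_i\big(u_1(s_1),\dots,u_n(s_n)\big),\qquad i=1,\dots,n. \tag{3.8}$$

Its orbits depend only on the ratios of the $h_i$. For $k\ne i,j$ we therefore put

$$c^k_{ij}=\partial_k\log(h_i/h_j).$$

**Lemma 3.3 (structure equations).** *For distinct indices,*

$$b_{ij}\,c^k_{ij}=b_{ik}b_{kj}, \tag{3.9}$$

$$\partial_j\partial_k\log(h_j/h_k)=0, \tag{3.10}$$

$$2\,\partial_j\partial_k\log(h_i/h_j)=c^j_{ik}c^k_{ij}-3b_{jk}b_{kj}. \tag{3.11}$$

*A triple is skew exactly when $b_{ij}\equiv0$ and $c^k_{ij}\not\equiv0$ for each of its orderings.*

**Proof:** Let $a_{ij}=\partial_j\log h_i$. For $j\neq i$, (3.7) gives

$$\Gamma^i_{ij}=-\tfrac12a_{ij},\qquad \Gamma^i_{jj}=-\tfrac12b_{ij}\,h_i^2/h_j^2,\qquad \Gamma^i_{ii}=-a_{ii}-\tfrac12b_{ii}.$$

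This proves the last assertion. For $k\ne i$, the identity $\partial_k\phi_i'=0$ gives $\partial_kb_{ij}=-b_{ik}b_{kj}$ for every $j$.

Substitute these formulas into (3.2) and divide by $-\frac12h_i^2/h_j^2$. The result is

$$-b_{ik}b_{kj}+2b_{ij}c^k_{ij}=\tfrac12b_{ij}c^k_{ij}+\tfrac12b_{ik}b_{kj},$$

which is (3.9). In the same way (3.3) and (3.1) become

$$2\partial_j\partial_k\log h_j=3b_{jk}b_{kj}-a_{jk}a_{kj},\qquad 2\partial_j\partial_k\log h_i=c^j_{ik}c^k_{ij}-a_{jk}a_{kj}.$$

The first right-hand side is symmetric in $j,k$, which gives (3.10). The difference of the two equations is (3.11). **QED**

## IV. Integration by quadratures

Join two indices $i\ne j$ by an edge if $b_{ij}\not\equiv0$ or $b_{ji}\not\equiv0$. We call a set $I$ of indices *closed* if it is a union of connected components of this graph and $c^k_{ij}=0$ for all $i,j\in I$, $k\notin I$. For a closed set and a chosen $i_0\in I$, the vector field

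$$Y_I=\sum_{i\in I}\frac{h_i}{h_{i_0}}\frac{\partial}{\partial s_i}$$

involves only the variables $s_i$ with $i\in I$. Orbits of (3.8) project to orbits of $Y_I$. We shall separate the variables within each component, and then merge closed sets two at a time.

**Lemma 4.1.** *Every component is closed, and $c^j_{ik}c^k_{ij}=b_{jk}b_{kj}$ for distinct $i,j,k$ in the same component.*

**Proof:** If $b_{ij}\not\equiv0$ and $k$ lies in another component, then (3.9) gives $c^k_{ij}=0$. Summing along paths shows that the component is closed.

Fix $j,k$ and put $\Delta_i=c^j_{ik}c^k_{ij}-b_{jk}b_{kj}$. Two applications of (3.9) give each of

$$b_{ij}c^k_{ij}c^j_{ik}=b_{kj}b_{ik}c^j_{ik}=b_{kj}b_{ij}b_{jk},\qquad
b_{ji}c^k_{ji}c^j_{ki}=b_{jk}b_{ki}c^j_{ki}=b_{jk}b_{kj}b_{ji}.$$

Thus $b_{ij}\Delta_i=b_{ji}\Delta_i=0$. So $\Delta_i=0$ if $i$ is joined to $j$, and by symmetry also if $i$ is joined to $k$.

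Suppose that $i$ is joined to neither, and let $l$ be a neighbour of $i$. Then (3.9) gives $c^k_{il}=c^j_{il}=0$, so $\Delta_i=\Delta_l$. Following a shortest path from $i$ to $\{j,k\}$, we conclude that $\Delta_i=0$. **QED**

Relations of the kind constructed next are familiar from linearly degenerate hydrodynamic systems [15] and from the web geometry of Stäckel metrics [16].

**Lemma 4.2 (separated relations).** *Let $g_1,\dots,g_r$ be positive analytic functions on a box in $\mathbf R^r$. Suppose that, for distinct indices,*

$$\partial_j\partial_k\log\frac{g_j}{g_k}=0,\qquad
\partial_j\partial_k\log\frac{g_i}{g_j}+\Big(\partial_j\log\frac{g_i}{g_k}\Big)\Big(\partial_k\log\frac{g_i}{g_j}\Big)=0. \tag{4.1}$$

*Then the equation $\sum_i\psi_i(u_i)g_i=0$ has $r-1$ pointwise independent analytic solutions $\psi$, which can be written down without integration.*

**Proof:** Put $\alpha_{ij}=\partial_j\log g_i$ and consider the linear system

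$$\partial_jy_i=\alpha_{ij}y_i\quad(i\ne j),\qquad \partial_jy_j=-\sum_{i\neq j}\alpha_{ij}y_i .$$

It preserves $\sum y_i$. The mixed derivatives $\partial_j\partial_ky_i$ agree automatically for $i\ne j,k$. The remaining compatibility expressions are

$$\partial_j(\partial_ky_j)-\partial_k(\partial_jy_j)=\sum_{i=1}^r\lambda_iy_i,$$

$$\lambda_i=\partial_j\partial_k\log g_i+(\alpha_{ij}-\alpha_{kj})(\alpha_{ik}-\alpha_{jk})-\alpha_{jk}\alpha_{kj}.$$

Conditions (4.1) say that all the $\lambda_i$ are equal. The system is therefore compatible on the hyperplane $\sum y_i=0$, and has $r-1$ pointwise independent solutions there. For each of them, $\psi_i=y_i/g_i$ depends only on $u_i$.

Explicitly, prescribe values $\psi_j^0$ at a base point, subject to $\sum\psi^0_jg_j=0$ at that point. Then $\psi_i$ is the restriction of $-\sum_{j\ne i}\psi_j^0\,g_j/g_i$ to the $i$-th coordinate line through the base point. **QED**

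**Lemma 4.3 (merging).** *If there is no skew triple, then every partition of $\{1,\dots,n\}$ into at least two closed sets has two parts whose union is closed.*

**Proof:** Let $I,J,K$ be parts with $K\neq I,J$. For $k\in K$, the function $c^k_{ij}$ does not depend on the choice of $i\in I$ and $j\in J$. Write $I\sim_KJ$ if it vanishes for all $k\in K$. This is an equivalence relation on the parts other than $K$.

For three distinct parts, at least one of $I\sim_KJ$, $J\sim_IK$, $K\sim_JI$ holds. Otherwise we could pick from each part an index at which the corresponding relation fails. These indices lie in different components, so they would form a skew triple.

Next we show that the union of an equivalence class of $\sim_K$ is closed. Let $I,J,K,L$ be distinct, with $I\sim_KJ$ and $I\not\sim_KL$. Take $i\in I$, $j\in J$, $l\in L$, and $k\in K$ with $c^k_{il}\not\equiv0$. Subtracting two instances of (3.11), and using $c^k_{ij}=0$, we get

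$$0=2\partial_lc^k_{ij}=c^l_{ik}c^k_{il}-c^l_{jk}c^k_{jl}=c^k_{il}\,c^l_{ij}.$$

Hence $c^l_{ij}=0$. So $I\sim_LJ$, as required.

Now take a minimal family of at least two parts whose union is closed. One exists, since the set of all indices is closed. If the family had three or more members, it would contain distinct $I,J,K$ with $I\sim_KJ$. Its intersection with the $\sim_K$-class of $I$ contains $I$ and $J$ but not $K$. Intersections of closed sets are closed, so this contradicts minimality. **QED**

**Proof** (of statement 2 of Theorem 2.2): Let $I$ be a component. By Lemma 4.1, (3.10) and (3.11), the functions $g_i=h_i/h_{i_0}$, $i\in I$, satisfy (4.1). Lemma 4.2 gives $|I|-1$ independent closed forms $\sum_{i\in I}\psi_i(u_i(s_i))\,ds_i$ annihilating $Y_I$. The orbits of $Y_I$ are therefore given by the quadratures

$$\sum_{i\in I}\int\psi_i\,ds_i=\sum_{i\in I}\int\frac{\psi_i(u_i)\,du_i}{\pm\sqrt{P_i(u_i)}}=\text{const}. \tag{4.2}$$

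Next let $I,J$ be disjoint closed sets with closed union, and suppose that the orbits of $Y_I$ and $Y_J$ are known. The ratio $h_{i_0}/h_{j_0}$ depends only on the variables $u_I$ and $u_J$. For $i\in I$ and $j\in J$, closedness and (3.10) give

$$\partial_i\partial_j\log\frac{h_{i_0}}{h_{j_0}}=\partial_i\partial_j\Big(\log\frac{h_{i_0}}{h_i}+\log\frac{h_i}{h_j}+\log\frac{h_j}{h_{j_0}}\Big)=0 .$$

Hence $h_{i_0}/h_{j_0}=f(u_I)/g(u_J)$ with $f,g>0$, and

$$Y_{I\cup J}\ \text{ is a positive multiple of }\ fY_I+gY_J. \tag{4.3}$$

Along the known orbits, $f$ is a function of $s_{i_0}$ and $g$ is a function of $s_{j_0}$. The orbits of $Y_{I\cup J}$ follow from

$$\int\frac{ds_{i_0}}{f}-\int\frac{ds_{j_0}}{g}=\text{const}.$$

Starting from the partition into components and applying Lemma 4.3 repeatedly, we obtain the orbits of (3.8). The last quadrature is $t=\int ds_1/h_1$.

We turn to the entropy. Suppose first that all the functions $u_i(s_i)$ are periodic, a constant function being assigned any period. Then each $Y_I$ is a nonvanishing field on a torus. For a component, $Y_I$ preserves the coframe made of $ds_{i_0}$ and the forms in (4.2). Its flow is therefore isometric and has zero entropy. Zero entropy is preserved by direct products, and by time changes of flows without fixed points on compact spaces [17]. By (4.3) and induction, (3.8) has zero entropy.

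For an arbitrary compact invariant set, the variational principle reduces the claim to ergodic measures. Given such a measure, choose a recurrent point whose orbit is dense in its support. Each projection $(u_i,p_i)$ of this point is recurrent for a system with one degree of freedom, so it is periodic or an equilibrium. The support lies in the product of these closed orbits. The flow on that product is a factor of the torus flow just considered, so the measure has zero entropy. **QED**

**Remark 4.4.** Suppose that the eigenvalues of $A^{-1}B$ are distinct but not all real, and that $M$ is analytic. Theorem 3.1 and the quadratures above then hold locally in the complex domain, with "positive" replaced by "nonvanishing".

## V. Chaotic systems

We first show that every skew triple contains the clock system of Example 1.1.

**Lemma 5.1.** *Let $\{1,2,3\}$ be skew, and let $u^*$ be a point where $c^3_{12}c^1_{23}c^2_{31}\neq0$. The $u_i$ and $h_i$ can be normalized so that $u_1^*,u_2^*,u_3^*$ are distinct and, near $u^*$ on the slice $u_m=u_m^*$ $(m>3)$,*

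$$h_1:h_2:h_3=(u_2-u_3)^{-2}:(u_3-u_1)^{-2}:(u_1-u_2)^{-2}. \tag{5.1}$$

**Proof:** Within the triple the $b_{jk}$ with $j\neq k$ vanish. So (3.10) and (3.11) say that the functions $g_i=h_i^{-1/2}$ satisfy (4.1) on the slice. Lemma 4.2 gives vectors $w_i(u_i)$, spanning $\mathbf R^2$, with $g_1w_1+g_2w_2+g_3w_3=0$. Hence

$$g_1:g_2:g_3=\det(w_2,w_3):\det(w_3,w_1):\det(w_1,w_2),$$

and none of these determinants vanishes.

After a linear change in $\mathbf R^2$ we can write $w_i=\rho_i(u_i)\,(1,z_i(u_i))$ near $u^*$. The $z_i$ take distinct values, and $h_i$ equals $\rho_i^2(z_j-z_k)^{-2}$ up to a common factor. Since $c^i_{jk}(u^*)\ne0$, we have $z_i'(u_i^*)\neq0$. It remains to take $z_i$ as the new $u_i$ and to remove from $h_i$ the factor depending on $u_i$ alone. **QED**

Let $\mathcal I_1,\mathcal I_2,\mathcal I_3$ be disjoint open intervals. For periodic functions $z_i=z_i(s_i)$ with values in $\mathcal I_i$, the clock system belonging to (5.1) is

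$$\frac{ds_1}{ds_3}=\frac{(z_1-z_2)^2}{(z_2-z_3)^2},\qquad \frac{ds_2}{ds_3}=\frac{(z_1-z_2)^2}{(z_1-z_3)^2}. \tag{5.2}$$

Let $\Pi:\mathbf R^2\to\mathbf R^2$ be its solution map over one period of $z_3$. We call a periodic function *unimodal* if, after a shift of its argument, it is even and monotone on a half-period.

The next lemma makes $\Pi$ a composition of two strong transversal shears. This is the mechanism of linked twist maps [18], and we analyse it by stretching paths as in [19].

**Lemma 5.2 (persistent horseshoe).** *There are smooth unimodal functions $z_1,z_2$ of period 1, and a unimodal step function $z_3$, with the following property. Let $Z$ be a torus or a point. Let $\tilde\Pi$ be a continuous self-map of $\mathbf R^2\times Z$ that commutes with translations by $\mathbf Z^2$ and whose $\mathbf R^2$-component is uniformly close enough to $\Pi$. Then the induced map of $(\mathbf R^2/\mathbf Z^2)\times Z$ has topological entropy at least $\log2$.*

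**Proof:** *Step 1: constant $z_3$.* Let $z_3=\zeta$. For $i=1,2$ put

$$\eta_i=\frac1{z_i-\zeta},\qquad \xi_i=\int_0^{s_i}\eta_i^2\,ds_i,\qquad \pi_i(\zeta)=\int_0^1\eta_i^2\,ds_i .$$

Then (5.2) becomes $d\xi_1/ds_3=d\xi_2/ds_3=(\eta_1-\eta_2)^2$, so $H=\xi_1-\xi_2$ is conserved.

Suppose that $\pi_i=N_id$ with positive integers $N_i$ and real $d>0$. Regard $\eta_i$ as a $\pi_i$-periodic function of $\xi_i$. Every point $(s_1,s_2)$ is then translated by $(N_2,N_1)$ in the time

$$T(H)=\int_0^{N_1N_2d}F\big(\eta_1(\xi+H),\eta_2(\xi)\big)\,d\xi,\qquad F(\eta_1,\eta_2)=(\eta_1-\eta_2)^{-2}.$$

The function $T$ is positive, continuous and periodic.

*Step 2: choice of $z_1,z_2$.* For any $a_1\in\mathcal I_1$ and $a_2\in\mathcal I_2$, the function

$$r(\zeta)=(a_2-\zeta)^2/(a_1-\zeta)^2$$

is strictly monotone on $\mathcal I_3$. Fix $a_1,a_2$ and two different rational values of $r$. Let $\beta\geq0$ be a smooth even function, supported in $[-1,1]$ and nonincreasing on $[0,1]$, with $\beta(0)>0$. Define

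$$z_i(s)=a_i+\varepsilon\beta(s/\varepsilon)\qquad(|s|\le\tfrac12),$$

and extend periodically. As $\varepsilon\to0$, the ratio $\pi_1/\pi_2$ tends to $r$ locally uniformly. For small $\varepsilon$ it therefore takes the two rational values at points $\zeta_0\ne\zeta_1$, which stay in a compact subset of $\mathcal I_3$.

We claim that the corresponding functions $T_0,T_1$ are not constant. With $\eta_i^0=1/(a_i-\zeta)$, write

$$F(\eta_1,\eta_2)=F(\eta_1,\eta_2^0)+F(\eta_1^0,\eta_2)-F(\eta_1^0,\eta_2^0)+\Theta .$$

The first three terms contribute a constant to $T$. The mixed derivative of $F$ is negative and $\eta_i\le\eta_i^0$. Hence $\Theta\le0$, with strict inequality exactly when both $\eta_i\ne\eta_i^0$.

Now $\eta_i\ne\eta_i^0$ only when $\xi_i$ is within $O(\varepsilon)$ of $d\mathbf Z$, and $d$ stays bounded away from zero. So $\Theta$ vanishes identically on the orbit $H=d/2$, but not on the orbit $H=0$. Thus $T(0)<T(d/2)$ for small $\varepsilon$. Fix such an $\varepsilon$.

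*Step 3: two shears.* Let $x$ and $y$ be the functions $H$ belonging to $\zeta_0$ and $\zeta_1$. The map $(s_1,s_2)\mapsto(x,y)$ has nonzero Jacobian, by the strict monotonicity of $r$ with $z_i$ in place of $a_i$. It is the sum of a bounded map and a linear map, and the latter is invertible because the two rational values differ. It is therefore a diffeomorphism of the plane.

In these coordinates $\mathbf Z^2$ acts by a lattice of translations. The translations found in Step 1 become $(0,\mu)$ for $\zeta_0$ and $(\lambda,0)$ for $\zeta_1$, with $\lambda\mu\neq0$.

Let $z_3$ have period $2\tau$, with value $\zeta_0$ on $[0,\tau)$ and $\zeta_1$ on $[\tau,2\tau)$. Then $\Pi=\Pi_1\circ\Pi_0$, where

$$\Pi_0(x,y)=\Big(x,\ y+\frac{\tau\mu}{T_0(x)}+O(1)\Big),\qquad
\Pi_1(x,y)=\Big(x+\frac{\tau\lambda}{T_1(y)}+O(1),\ y\Big).$$

The error terms are bounded uniformly in $x,y,\tau$.

*Step 4: stretching.* Take $R\geq1$ larger than the periods of $T_0,T_1$, and let $Q=[-2R,2R]^2$. A *crossing* of $Q+v$ is a path in $(Q+v)\times Z$ whose projection joins the two vertical sides.

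Along a crossing of $Q$, the function $T_0(x)$ attains both its maximum and its minimum. So the $y$-component of $\Pi_0$ covers an interval that is independent of the crossing and whose length tends to infinity with $\tau$. For large $\tau$ this interval contains $[m\mu-R,m\mu+R]$ for some integer $m$. Choose a subpath on which the $y$-component has exactly this range.

On that subpath, for the same reason, the $x$-component of $\Pi$ covers an interval that is independent of the crossing and whose length tends to infinity. Fix $\tau$ so large that it contains the $(2R+1)$-neighbourhoods of two points $m_0\lambda$ and $m_1\lambda$, where $m_0,m_1$ are integers and $|m_0\lambda-m_1\lambda|>4R+1$. Put $v_\sigma=(m_\sigma\lambda,m\mu)$ for $\sigma=0,1$.

Suppose that $\tilde\Pi$ differs from $\Pi$ by less than 1 in $x$ and $y$. Then every crossing of $Q$ has, for each $\sigma$, a subpath that $\tilde\Pi$ maps to a crossing of $Q+v_\sigma$. By induction, for each binary word $\sigma_1\dots\sigma_N$ there is a point of $Q\times Z$ whose $j$-th iterate lies over $Q+v_{\sigma_1}+\dots+v_{\sigma_j}$ for all $j\le N$. Orbits belonging to different words are more than 1 apart at some step.

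By uniform continuity there is $\delta\in(0,1)$ such that two orbits which start $\delta$-close in $\mathbf R^2\times Z$, and stay $\delta$-close in the quotient, also stay $\delta$-close in $\mathbf R^2\times Z$. Cover $Q\times Z$ by $C$ sets of diameter less than $\delta$. One of them contains at least $2^N/C$ of our points, and their orbits in the quotient are $\delta$-separated within $N$ steps. The entropy is therefore at least $\log 2$. **QED**

**Proof** (of statement 3 of Theorem 2.2): Normalize as in Lemma 5.1, and apply Lemma 5.2 to small intervals $\mathcal I_i$ around $u_i^*$.

We first replace the $z_i$ by motions in polynomial potentials. Smooth the step function, keeping it unimodal, and add a small cosine to each $z_i$. The new functions have nonzero derivative inside each half-period and nondegenerate extrema $z_i^-<z_i^+$. Hence

$$(z_i')^2=(z_i-z_i^-)(z_i^+-z_i)\,\Lambda_i(z_i),$$

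with $\Lambda_i$ continuous and positive on $[z_i^-,z_i^+]$. Approximate $\Lambda_i$ uniformly by a polynomial, and multiply that by a constant near 1 to restore the period. Call the resulting right-hand side $P_i^0(z_i)$.

The periodic solution changes uniformly little in this last step. Indeed, the substitution $2z_i=z_i^++z_i^-+(z_i^+-z_i^-)\cos\varphi$ turns the equation into $\varphi'=\sqrt{\Lambda_i}$. Altogether, the changes in $z_1,z_2$ are uniformly small and the change in $z_3$ is small in $L^1$. By Gronwall's inequality, the change in $\Pi$ can be made uniformly as small as we wish.

In (3.4) choose

$$U_i=-P_i^0\quad(i\le3),\qquad U_m=(u_m-u_m^*)^2\quad(m>3).$$

Consider the small levels $\kappa$ with $\phi_m(u_m^*)\kappa>0$ for all $m>3$. They form a nonempty open set, because $\Phi$ is nonsingular. For such $\kappa$, each curve $p_i^2=\phi_i\kappa-U_i$ has a regular oval. For $i\le3$ it is close to the oval of $P_i^0$, and for $i>3$ it is close to the point $(u_i^*,0)$. The products of these ovals are invariant $n$-tori filling an open subset of phase space.

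On each torus the flow is (3.8). Rescale $s_1,s_2,s_3$ by constants near 1 so that their periods are $1,1,2\tau$. As $\kappa\to0$, the functions $ds_1/ds_3$ and $ds_2/ds_3$ converge uniformly to (5.2), with the $z_i$ just constructed. So for small $\kappa$, Lemma 5.2 applies to the return map to $s_3=0$, with $Z$ the torus of the variables $s_m$, $m>3$. The return time is bounded, and therefore the flow has positive entropy. **QED**

## VI. Examples and applications

**Example 6.1 (pencils of hyperplanes).** Let $\ell_i,m_i$ be affine functions such that the ratios $u_i=\ell_i/m_i$ are coordinates. The Newton system

$$m_i\ddot\ell_i-\ell_i\ddot m_i=-\frac{U_i'(u_i)}{2m_i^2},\qquad i=1,\dots,n,$$

has the integrals $E_i=p_i^2+U_i(u_i)$, where $p_i=m_i\dot\ell_i-\ell_i\dot m_i$. Each is an invariant of Ermakov type [20]. The coordinate hypersurfaces are flat, so the matrices of $\sum E_i$ and $\sum iE_i$ form a conjugate pair. Here $\Phi$ is the unit matrix and $h_i=m_i^{-2}$.

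In Example 1.1,

$$m_1=\frac{u_3-u_2}{u_1-u_2},\qquad m_2=\frac{u_3-u_1}{u_1-u_2},\qquad m_3=1,$$

so (5.1) holds without any normalization. Section V gives polynomials $U_i$, and hence a *rational* force, with positive entropy on an open family of 3-tori.

This system has no fourth analytic integral on that open set. By Katok's theorem [21], a $C^2$ diffeomorphism of a compact surface with positive entropy has a hyperbolic periodic point with a transversal homoclinic point. An analytic invariant function is constant on the unstable curve of that point. The curve accumulates on itself, so the function is constant on the surface. Applied to the return maps, this shows that every analytic integral is a function of $E_1,E_2,E_3$.

**Corollary 6.2 (dimension three).** *A conjugate pair in $\mathbf R^3$ has a skew triple if and only if its coordinate surfaces form three pencils of planes whose axes are pairwise skew lines of projective space. For every other conjugate pair, all admissible systems are integrable by quadratures.*

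**Proof:** If the triple is skew, the directions of the rows $\phi_i$ are constant, and we may normalize the rows to be constant. Then each $p_i$ is a linear integral of the free motion. So $p_i=\sum_{a,b=0}^3S_{ab}q_a\dot q_b$, where $q_0=1$ and $S$ is a constant antisymmetric matrix.

The form $\theta=du_i/h_i$ satisfies $\theta\wedge d\theta=0$, which says that the Pfaffian of $S$ vanishes. Thus $S$ has rank two and $p_i=m_i\dot\ell_i-\ell_i\dot m_i$, as in Example 6.1. If two axes met, say the first and second, their pencils would share a plane. We could then choose $m_1=m_2$, and $c^3_{12}$ would vanish.

Conversely, for pairwise skew axes the functions $\ell_1,m_1,\ell_2,m_2$ are a basis of the affine functions. They can be chosen so that $\ell_3=\ell_1+\ell_2$ and $m_3=m_1+m_2$. These two relations give (5.1), so the triple is skew. **QED**

The last normalization also shows that all these webs are projectively equivalent.

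**Example 6.3 (integrability without cofactor integrals).** With $m=q_1+q_2$, consider

$$\ddot q_1=-\tfrac12U_1'(q_1),\qquad \ddot q_2=-\tfrac12U_2'(q_2),\qquad m\ddot q_3-q_3\ddot m=-\frac{U_3'(q_3/m)}{2m^2}.$$

This is Example 6.1 with $h=(1,1,m^{-2})$. Since $c^3_{12}=0$, the system is integrable by quadratures: one merges $\{1\}$ with $\{2\}$, and then adds $\{3\}$. However, all $b_{ij}$ vanish while $c^1_{23}=2/m\neq0$. By (2.3), no nonsingular cofactor matrix is diagonal in these coordinates.

For suitable $U_i$, every quadratic integral is diagonal. Indeed, the cyclic matrices form a finite-dimensional space. So there are finitely many points, no two sharing a coordinate value, such that a cyclic matrix diagonal at these points is diagonal everywhere. Choose the $U_i$ so that, at each of these points, $U_i=U_i'=0$ and the numbers $h_i^2U_i''$ are distinct. By (3.4), the condition that $XM$ be a gradient reads there $X_{ij}(h_i^2U_i''-h_j^2U_j'')=0$, which forces $X$ to be diagonal. Such a system has no nonsingular cofactor integral at all.

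**Example 6.4 (conjugacy is needed).** Let $q=(e^{u_2+u_3},e^{u_3+u_1},e^{u_1+u_2})$ and $D=q_1q_2q_3$. The cyclic forms

$$\dot q_1(q_2\dot q_3-q_3\dot q_2)=D(\dot u_2^2-\dot u_3^2),\qquad \dot q_2(q_3\dot q_1-q_1\dot q_3)=D(\dot u_3^2-\dot u_1^2)$$

span a pencil with simple eigenvalues, and all forces $M^i=f_i(u_i)/D$ are admissible. Here $\Gamma^k_{ij}=-\frac12$ for distinct indices. The cyclic conditions then force $X_1+X_2+X_3=0$ for a diagonal form, so there is no third diagonal integral. Thus Theorem 3.1 fails if $A$ and $B$ are only assumed to be diagonal in common coordinates, although that assumption suffices in the metric case.

## VII. Conclusions

For conjugate pairs in any dimension we have solved the fundamental equations and determined when two quadratic integrals guarantee integrability. Without a skew triple, all admissible systems can be integrated by quadratures. With one, some are chaotic. This explains the earlier positive results: the plane has no room for a triple, and a cofactor integral excludes skew triples by (2.3).

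Two cases lie outside Theorem 2.2. One is that of pencils with multiple eigenvalues, for which [1, 2, 7] give results in the plane and for cofactor pairs. The other is that of non-conjugate pairs such as Example 6.4. Whether a similar alternative holds in these cases remains open.
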